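# Optimal bounds for the covariance of functions of symmetric stable random variables, with an application to central limit theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(\xi,\eta)$ be a symmetric $\alpha$-stable vector, $0<\alpha<2$. We bound $\operatorname{Cov}(K(\xi),L(\eta))$ by an explicit expression in the quantile functions of $|K(\xi)|$ and $|L(\eta)|$, a tail dependence function and a truncated covariation. No condition on the vector and no regularity of $K$ or $L$ is required. For every such vector and every pair of quantile functions, the bound is optimal up to a factor depending only on $\alpha$. This gives the exact order of the best constant for the functions of power growth studied by Pipiras, Taqqu and Abry, and for every pair of $L^p$ spaces. A central limit theorem for stable moving averages is deduced.

*Keywords:* central limit theorem; covariance inequality; covariation; dependence measures; moving averages; quantile function; stable distributions

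## 1. Introduction

Let $(\xi,\eta)$ be a symmetric $\alpha$-stable (S$\alpha$S) random vector with $\alpha\in(0,2)$. After rescaling its components, we can write

$$Ee^{i(x\xi+y\eta)}=e^{-\|xf+yg\|_\alpha^\alpha},\qquad \|f\|_\alpha=\|g\|_\alpha=1, \tag{1.1}$$

with $f,g\in L^\alpha(S,\mu)$ for some $\sigma$-finite measure space $(S,\mu)$; see Samorodnitsky and Taqqu [14]. We study the size of $\operatorname{Cov}(K(\xi),L(\eta))$ for Borel functions $K$ and $L$.

Pipiras, Taqqu and Abry [12] introduced the quantities

$$[\xi,\eta]_1=\int_S(|f|^{\alpha-1}|g|+|g|^{\alpha-1}|f|)\,d\mu,\qquad [\xi,\eta]_2=\int_S|fg|^{\alpha/2}\,d\mu,$$

and proved in their Theorem 2.4 that

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le C([\xi,\eta]_1+[\xi,\eta]_2). \tag{1.2}$$

They assume $\alpha>1$ and two non-degeneracy conditions on the vector. Their functions are locally integrable and grow at most like $|x|^\beta$ with $\beta<\alpha/2$, and $K(x)/x$ and $L(x)/x$ are monotone near $\pm\infty$. Chang and Chen [5] later computed the maximal correlation of a bivariate stable law. In the symmetric case their formula gives

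$$|\operatorname{Cov}(K(\xi),L(\eta))|\le[\xi,\eta]_2\,\big(\operatorname{Var}K(\xi)\operatorname{Var}L(\eta)\big)^{1/2}. \tag{1.3}$$

This is the best bound over all square integrable functions. For the functions in (1.2), however, it can be too large by a power (Example 2.1).

We ask how large the covariance can be when the laws of $|K(\xi)|$ and $|L(\eta)|$ are prescribed. The model for such a result is the quantile inequality of Rio [13], which involves the strong mixing coefficient and is optimal for the worst joint law with a given coefficient. We answer the question, up to a factor depending only on $\alpha$, for *each* S$\alpha$S law. The answer has a tail part, which depends on $|f|$ and $|g|$. For $\alpha\ge1$ it also has a part that is sensitive to the sign of $fg$. We do not treat skewed laws or the numerical values of the constants.

The upper bound uses the interpolation between an infinitely divisible law and the product of its marginals, an idea of Houdré, Pérez-Abreu and Surgailis [8]. It also uses the standard separation of small and large jumps, as in Watanabe [15]. The main step is to find a majorant that grows by at most a constant factor with each large jump.

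The results are stated in Section 2. Section 3 studies the measures of dependence, and Section 4 contains the proofs. Two auxiliary lemmas are postponed to Section 5. Section 6 gives the application to central limit theorems.

## 2. Results on covariance bounds

We assume (1.1) throughout and write $x^{\langle p\rangle}=\operatorname{sign}(x)|x|^p$. Unless stated otherwise, the positive constants $c$ and $C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\alpha$.

**Definition 2.1.** For $u,v\ge0$, set

$$\lambda(u,v)=\int_S\min(u|f|^\alpha,v|g|^\alpha)\,d\mu .$$

For $0<u\le1$, set

$$\theta_1(u)=\int_{\{|g|^\alpha<u|f|^\alpha\}}f^{\langle\alpha-1\rangle}g\,d\mu,\qquad \ell_1(u)=\int_{\{|g|^\alpha\ge u|f|^\alpha\}}|f|^\alpha\,d\mu,$$

$$d_1(u)=u^{-1/\alpha}|\theta_1(u)|,\qquad k_1(u)=\ell_1(u)+d_1(u).$$

Define $\theta_2,\ell_2,d_2,k_2$ by exchanging $f$ and $g$.

Thus $\lambda$ is the tail dependence function of $(|\xi|,|\eta|)$, and $\theta_1,\theta_2$ are truncated covariations, finite for all $\alpha$. The integrands are even and $\alpha$-homogeneous in $(f,g)$. Hence these quantities depend only on the spectral measure, and not on the representation (1.1).

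By a *quantile function* we mean a non-increasing, right-continuous, integrable function $Q:(0,1)\to[0,\infty)$. We put $Q=0$ on $[1,\infty]$ and write $\|Q\|_p$ for its norm in $L^p(0,1)$. If $K(\xi)$ is integrable, let

$$Q_K(u)=\inf\{y\ge0:P(|K(\xi)|>y)\le u\}.$$

**Definition 2.2.** For quantile functions $Q_1$ and $Q_2$, set, with $z/0=\infty$,

$$T(Q_1,Q_2)=\int_S\int_0^\infty Q_1\Big(\frac z{|f|^\alpha}\Big)Q_2\Big(\frac z{|g|^\alpha}\Big)\,dz\,d\mu,$$

$$\mathcal R(Q_1,Q_2)=T(Q_1,Q_2)+\|Q_2\|_1\int_0^1Q_1(u)d_1(u)\,du+\|Q_1\|_1\int_0^1Q_2(u)d_2(u)\,du .$$

Our main results are the following bound and its converse.

**Theorem 2.1.** *Let $\alpha\in(0,2)$, and let $K(\xi)$ and $L(\eta)$ be integrable with $\mathcal R(Q_K,Q_L)<\infty$. Then $K(\xi)L(\eta)$ is integrable and*

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le C\,\mathcal R(Q_K,Q_L).$$

**Theorem 2.2.** *Let $\alpha\in(0,2)$. For all quantile functions $Q_1$ and $Q_2$,*

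$$\sup\big\{\operatorname{Cov}(K(\xi),L(\eta)):K,L\text{ bounded},\ Q_K\le Q_1,\ Q_L\le Q_2\big\}\ge c\,\mathcal R(Q_1,Q_2).$$

When $\alpha<1$, we have $\mathcal R\asymp T$, by (3.1) and Lemma 3.1 below.

The functions in [12] may have integrable singularities that are not square integrable. Some condition on the vector is then needed, as the case $\xi=\eta$ shows. We use the first of the two conditions in [12].

**Assumption (A1).** *There is $\varepsilon>0$ such that $[\xi,\eta]_2\le1-\varepsilon$.*

Under (A1), only the local averages $K^\circ(x)=\int_x^{x+1}|K(y)|\,dy$ matter.

**Theorem 2.3.** *Under (A1), Theorem 2.1 also holds with $\mathcal R(Q_{K^\circ},Q_{L^\circ})$ in place of $\mathcal R(Q_K,Q_L)$, with a constant depending on $\alpha$ and $\varepsilon$.*

We now specialize to functions of power growth. For $0\le\beta<\alpha/2$, set

$$D_\beta=\int_S\max(|f|,|g|)^\beta\min(|f|,|g|)^{\alpha-\beta}\,d\mu+
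\begin{cases}0,&\alpha-\beta<1,\\[2pt] \displaystyle\int_0^1(|\theta_1(u)|+|\theta_2(u)|)\frac{du}u,&\alpha-\beta=1,\\[6pt] |\theta_1(1)|+|\theta_2(1)|,&\alpha-\beta>1.\end{cases}$$

**Corollary 2.1.** *With constants depending on $\alpha$ and $\beta$,*

$$\sup\big\{|\operatorname{Cov}(K(\xi),L(\eta))|:|K(x)|,|L(x)|\le(1+|x|)^\beta\big\}\asymp D_\beta .$$

*Under (A1), the same holds for the class $K^\circ(x),L^\circ(x)\le(1+|x|)^\beta$, with constants depending also on $\varepsilon$.*

**Remark 2.1.** Since $|\theta_j(u)|\le u^{1/\alpha-1/2}[\xi,\eta]_2$, we have $D_\beta\le C_{\alpha,\beta}[\xi,\eta]_2$. Corollary 2.1 therefore contains Theorems 2.1 and 2.4 of [12]. It removes the restriction $\alpha>1$ and the monotonicity condition from (1.2), and replaces the right-hand side by one of optimal order.

Next let $p,q\in[1,\infty]$ have conjugate exponents $p',q'$. Let $\Lambda_{p,q}$ be the supremum of $|\operatorname{Cov}(K(\xi),L(\eta))|$ over bounded $K,L$ with $\|K(\xi)\|_{L^p}\le1$ and $\|L(\eta)\|_{L^q}\le1$.

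**Corollary 2.2.** *With constants depending on $\alpha$, $p$ and $q$,*

$$\Lambda_{p,q}\asymp\|k_1\|_{p'}+\|k_2\|_{q'}\qquad\text{if }1/p+1/q<1,$$

$$\Lambda_{p,q}\asymp\|k_1\|_{p'}+\|k_2\|_{q'}+\int_{\{fg\ne0\}}|f|^{\alpha/p}|g|^{\alpha/q}\,d\mu\qquad\text{if }1/p+1/q=1.$$

*If $1/p+1/q>1$, then $\Lambda_{p,q}=\infty$ unless $\xi$ and $\eta$ are independent.*

**Example 2.1.** Let $Z_1,Z_2,Z_3$ be independent standard S$\alpha$S variables, let $0<\delta\le1/2$, and set

$$\xi=2^{-1/\alpha}(Z_1+Z_2),\qquad \eta_\pm=\delta\,2^{-1/\alpha}(Z_1\pm Z_2)+(1-\delta^\alpha)^{1/\alpha}Z_3 .$$

For both signs, $[\xi,\eta_\pm]_2=\delta^{\alpha/2}$, and $[\xi,\eta_\pm]_1\asymp\delta^{\alpha-1}$ if $\alpha>1$. For $\eta_+$, the true order $D_\beta$ is $\delta^{\alpha-\beta}$, $\delta\log(1/\delta)$ or $\delta$, according as $\alpha-\beta<1$, $=1$ or $>1$. For $\eta_-$, it is always $\delta^{\alpha-\beta}$. Thus (1.2) and (1.3) both lose a power of $\delta$. Moreover, when $\alpha-\beta\ge1$, no bound that depends only on $|f|$ and $|g|$ can be optimal.

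## 3. Measures of dependence

Every quantile function can be written as $Q=\int1_{(0,u)}\,\kappa(du)$, where $\kappa=-dQ$ is a measure on $(0,1]$. Here $\|Q\|_1=\int u\,\kappa(du)$. If $\kappa_j$ corresponds to $Q_j$, Tonelli's theorem gives

$$T(Q_1,Q_2)=\iint\lambda(u,v)\,\kappa_1(du)\kappa_2(dv). \tag{3.1}$$

Put $\Phi_j(u)=\int_0^{\min(u,1)}k_j(z)\,dz$ and

$$R(u,v)=\lambda(u,v)+v\Phi_1(u)+u\Phi_2(v),\qquad u,v\ge0 .$$

**Lemma 3.1.** *Let $u,v\in(0,1]$.*

(i) *The function $k_1$ is non-increasing with values in $[0,1]$, and $\int_0^u\ell_1=\lambda(u,1)$.*

(ii) $\max\{v\lambda(u,1),\,u\lambda(1,v),\,\min(u,v)\lambda(1,1)\}\le\lambda(u,v)\le\min(u,v)$.

(iii) *The function $R$ is non-decreasing and concave in each variable, and vanishes on the axes. Moreover, $R(u,v)\le3\min(u,v)$ and $R(u,v)\le3\mathcal R(1_{(0,u)},1_{(0,v)})$.*

(iv) *If $\alpha<1$, then $\int_0^ud_1\le C\lambda(u,1)$. If $\alpha>1$, then $\int_0^ud_1\le C(u^{1-1/\alpha}|\theta_1(u)|+\lambda(u,1))$.*

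**Proof.** On $\{|g|^\alpha<u|f|^\alpha\}$ we have $|f|^{\alpha-1}|g|\le u^{1/\alpha}|f|^\alpha$. Hence $k_1\le1$ and, for $z<u$,

$$|\theta_1(u)|\le|\theta_1(z)|+u^{1/\alpha}(\ell_1(z)-\ell_1(u)).$$

Dividing by $u^{1/\alpha}$ gives $k_1(u)\le k_1(z)$. The identity in (i) is Tonelli's theorem. Part (ii) follows by comparing integrands, and (iii) follows from (i) and (ii).

For (iv), let $S_u=\{0<|g|^\alpha<u|f|^\alpha\}$. If $\alpha<1$, then

$$\int_0^ud_1\le\int_{S_u}|f|^{\alpha-1}|g|\int_{|g/f|^\alpha}^\infty z^{-1/\alpha}\,dz\,d\mu=C\int_{S_u}|g|^\alpha\,d\mu\le C\lambda(u,1).$$

If $\alpha>1$, replace $\theta_1(z)$ by $\theta_1(u)$ in $\int_0^uz^{-1/\alpha}|\theta_1(z)|\,dz$. The error is at most

$$\int_{S_u}|f|^{\alpha-1}|g|\int_0^{|g/f|^\alpha}z^{-1/\alpha}\,dz\,d\mu\le C\lambda(u,1).\qquad\square$$

By (iii), multiplying one argument of $R$ by $M\ge1$ increases $R$ by at most the factor $M$. We use this without further comment.

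The next two lemmas supply the test functions for the lower bound. For $x,y>0$, put

$$J_e(x,y)=x^\alpha+y^\alpha-\tfrac12\big(\|xf+yg\|_\alpha^\alpha+\|xf-yg\|_\alpha^\alpha\big),$$

$$J_o(x,y)=\tfrac12\big(\|xf+yg\|_\alpha^\alpha-\|xf-yg\|_\alpha^\alpha\big).$$

By (1.1),

$$\operatorname{Cov}(\cos x\xi,\cos y\eta)=e^{-x^\alpha-y^\alpha}(e^{J_e}\cosh J_o-1), \tag{3.2}$$

$$\operatorname{Cov}(\sin x\xi,\sin y\eta)=e^{-x^\alpha-y^\alpha}e^{J_e}\sinh J_o . \tag{3.3}$$

**Lemma 3.2.** *We have $J_e(x,y)\asymp\lambda(x^\alpha,y^\alpha)$. Consequently, the functions $F_u(x)=1-\cos(u^{1/\alpha}x)$ satisfy*

$$\operatorname{Cov}(F_u(\xi),F_v(\eta))\ge c\,\lambda(u,v),\qquad u,v\in(0,1].$$

**Proof.** Let $M=\max(x|f|,y|g|)$ and $\tau=\min(x|f|,y|g|)/M$. Then

$$J_e=\int_{\{M>0\}}M^\alpha\big[1+\tau^\alpha-\tfrac12((1+\tau)^\alpha+(1-\tau)^\alpha)\big]\,d\mu .$$

The bracket is $O(\tau^\alpha)$ on $[0,1]$ by Taylor's formula. By concavity of $z^{\alpha/2}$,

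$$\tfrac12((1+\tau)^\alpha+(1-\tau)^\alpha)\le(1+\tau^2)^{\alpha/2}\le1+\tfrac\alpha2\tau^\alpha .$$

So the bracket is at least $(1-\alpha/2)\tau^\alpha$. The second assertion follows from (3.2). $\square$

Set

$$w_u(x)=u+\min(1,u^{2/\alpha}x^2).$$

Then $0\le F_u\le2w_u$ and $w_u\le2$. Since $P(|\xi|>x)\le Cx^{-\alpha}$ and $\alpha<2$, we also have $Ew_u(\xi)\le Cu$.

**Lemma 3.3.** *There are functions $K_u(x)$, $0<u\le1$, jointly measurable in $(u,x)$, such that $|K_u|\le Cw_u$ and*

$$\operatorname{Cov}(K_u(\xi),\sin\eta)\ge\int_0^ud_1(z)\,dz-C\lambda(u,1).$$

**Proof.** *Case 1: $\alpha<1$.* Take $K_u=0$ and use Lemma 3.1(iv).

*Case 2: $\alpha>1$.* Let $t=u^{1/\alpha}$ and $r\in\{1,2\}$. Take $M$ and $\tau$ as in the previous proof, with $(x,y)=(rt,1)$. Since $\frac12((1+\tau)^\alpha-(1-\tau)^\alpha)=\alpha\tau+O(\tau^2)$,

$$J_o(rt,1)=\alpha\int\operatorname{sign}(fg)M^\alpha\tau\,d\mu+O(\lambda(u,1)).$$

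The integrand equals $(rtf)^{\langle\alpha-1\rangle}g$ where $|g|<rt|f|$, and $rtfg^{\langle\alpha-1\rangle}$ elsewhere. On $\{t|f|\le|g|<2t|f|\}$, both expressions are $O(\min(t|f|,|g|)^\alpha)$. Therefore

$$J_o(rt,1)=\alpha(rt)^{\alpha-1}\theta_1(u)+\alpha rt\int_{\{|g|\ge t|f|\}}fg^{\langle\alpha-1\rangle}\,d\mu+O(\lambda(u,1)). \tag{3.4}$$

Also $|J_o|\le C\int M^\alpha\tau^{\alpha/2}\,d\mu\le C\lambda(u,1)^{1/2}$, by the Cauchy–Schwarz inequality. Together with Lemma 3.2, this gives $e^{J_e}\sinh J_o=J_o+O(\lambda(u,1))$.

Now let

$$\chi_u(x)=e^{u}\sin tx-\tfrac12e^{2^\alpha u}\sin2tx .$$

The terms linear in $x$ cancel up to $O(u)$ for $|tx|\le1$, so $|\chi_u|\le Cw_u$. In the covariance, the second term of (3.4) cancels, and (3.3) yields

$$e\operatorname{Cov}(\chi_u(\xi),\sin\eta)=\alpha(1-2^{\alpha-2})u^{1-1/\alpha}\theta_1(u)+O(\lambda(u,1)).$$

By Lemma 3.1(iv), we can take for $K_u$ a large constant multiple of $\operatorname{sign}(\theta_1(u))\chi_u$.

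*Case 3: $\alpha=1$.* Here

$$J_e(x,1)=\lambda(x,1),\qquad J_o(x,1)=\int\operatorname{sign}(fg)\min(x|f|,|g|)\,d\mu .$$

Since $|J_o|\le\lambda(x,1)\le x$, we have $e^{J_e}\sinh J_o=J_o+O(x\lambda(x,1))$ for $x\le2$.

The function $h(r)=28-18r$ satisfies $\int_1^2h(r)\,dr=1$ and $\int_1^2rh(r)\,dr=0$. For $0<t\le1$, let

$$\chi_t(x)=\int_1^2h(r)e^{rt}\sin(rtx)\,dr .$$

Taylor's formula for $|tx|\le1$ and integration by parts for $|tx|>1$ give

$$|\chi_t(x)|\le C\big(t+\min(t^2x^2,|tx|^{-1})\big).$$

The integral $\int_1^2h(r)\min(rt|f|,|g|)\,dr$ equals $|g|$ if $|g|<t|f|$, equals $0$ if $|g|\ge2t|f|$, and is $O(|g|)$ otherwise. Hence, by (3.3),

$$e\operatorname{Cov}(\chi_t(\xi),\sin\eta)=\theta_1(t)+O\Big(\int_{\{t|f|\le|g|<2t|f|\}}|g|\,d\mu+t\lambda(t,1)\Big).$$

The integral of the error against $dt/t$ over $(0,u)$ is at most

$$C\int_{\{|g|<2u|f|\}}|g|\,d\mu+C\lambda(u,1)\le C\lambda(u,1).$$

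So $K_u=e\int_0^u\operatorname{sign}(\theta_1(t))\chi_t\,dt/t$ has both required properties. $\square$

## 4. Proofs of the main results

Let $\varphi$ be the common density of $\xi$ and $\eta$. It is classical (Blumenthal and Getoor [4]) that $\varphi(x)\asymp(1+|x|)^{-1-\alpha}$. Since $\varphi*\varphi$ is the density of $2^{1/\alpha}\xi$, it follows that

$$\varphi(x-a)\le C\varphi(x)\quad(|a|\le1),\qquad \varphi*\varphi\le C\varphi . \tag{4.1}$$

Let $\omega(da)=c_\alpha|a|^{-1-\alpha}da$ be the Lévy measure of $\xi$. The Lévy measure $\nu$ of $(\xi,\eta)$ is the image of $\omega(dr)\mu(ds)$ under $(r,s)\mapsto(rf(s),rg(s))$, with the origin removed. For $0\le t\le1$, put

$$\nu_t=t\nu+(1-t)(\omega\otimes\delta_0+\delta_0\otimes\omega).$$

Both marginals of $\nu_t$ equal $\omega$ on $\mathbb R\setminus\{0\}$. Let $\mathcal J=\{(a,b):\max(|a|,|b|)\ge1\}$, so that $\nu_t(\mathcal J)\le C$. Let $\rho_t$ be the compound Poisson law with Lévy measure $\nu_t|_{\mathcal J}$.

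The upper bounds rest on the following proposition.

**Proposition 4.1.** *Assume (A1). Then $(\xi,\eta)$ has a density $p$, and $|p-\varphi\otimes\varphi|\le H$ a.e., where $H$ is the convolution of $\varphi\otimes\varphi$ with a finite positive measure. For all Borel sets $A$ and $B$,*

$$\int_{A\times B}H\le C\,R\big(P(\xi\in A),P(\eta\in B)\big). \tag{4.2}$$

*The constant depends on $\alpha$ and $\varepsilon$.*

**Proof.** In this proof, constants may depend on $\varepsilon$.

*Step 1: interpolation.* By Lemma 5.1, the symmetric stable law with Lévy measure $\nu_t$ has a density $p_t=\psi_t*\rho_t$, where

$$|\partial_x^i\partial_y^j\psi_t(x,y)|\le C\varphi(x)\varphi(y),\qquad 0\le i,j\le2. \tag{4.3}$$

Here $p_0=\varphi\otimes\varphi$ and $p_1=p$. Set

$$G_t(x,y)=\int\big[\psi_t(x-a,y-b)-\psi_t(x-a,y)-\psi_t(x,y-b)+\psi_t(x,y)\big]\,\nu(da,db).$$

The bracket is $O(\min(1,|a|)\min(1,|b|))$, both uniformly and in $L^1(\mathbb R^2)$, so the integral converges absolutely. The Lévy–Khintchine formula gives

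$$\partial_t\widehat p_t(x,y)=\widehat p_t(x,y)\int(e^{ixa}-1)(e^{iyb}-1)\,d\nu=\widehat G_t(x,y)\widehat\rho_t(x,y).$$

Therefore

$$p-\varphi\otimes\varphi=\int_0^1G_t*\rho_t\,dt. \tag{4.4}$$

*Step 2: a pointwise bound on $G_t$.* The axes do not contribute to $G_t$. Write $G_t=G_{t,1}+G_{t,2}$, where the two terms come from $\{0<|b|\le|a|\}$ and $\{0<|a|<|b|\}$. On the first set, $\nu$ is the image of $\omega(da)m(d\tau)$ under $(a,\tau)\mapsto(a,\tau a)$. Here $m$ is the image, under $\tau=g/f$, of $|f|^\alpha d\mu$ restricted to $\{0<|g|\le|f|\}$.

Let $D_a(x,y)=\psi_t(x-a,y)-\psi_t(x,y)$. Put $\phi_a(x)=|a|\varphi(x)$ if $|a|<1$, and $\phi_a(x)=\varphi(x)+\varphi(x-a)$ if $|a|\ge1$. By (4.1) and (4.3),

$$|\partial_y^jD_a(x,y)|\le C\phi_a(x)\varphi(y),\qquad j=0,1,2.$$

Use Taylor's formula in $y$ when $|\tau a|<1$, and the triangle inequality otherwise. This gives

$$\Big|\int[D_a(x,y-\tau a)-D_a(x,y)]\,m(d\tau)\Big|\le C\phi_a(x)\Big[N(a)\varphi(y)+\int_{\{|\tau a|\ge1\}}\varphi(y-\tau a)\,m(d\tau)\Big],$$

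where

$$N(a)=\Big|a\int_{\{|\tau a|<1\}}\tau\,m(d\tau)\Big|+\int\min(1,\tau^2a^2)\,m(d\tau).$$

If $|a|<1$, then $N(a)\le|a|k_1(1)+a^2\lambda(1,1)\le2|a|\Phi_1(1)$.

If $|a|\ge1$ and $u=|a|^{-\alpha}$, the first term of $N(a)$ is $d_1(u)$. The second is at most $\int_0^1\ell_1(r^{\alpha/2}u)\,dr$. Since $k_1$ is non-increasing,

$$N(a)\le2k_1^*(u),\qquad\text{where }\ k_1^*(u)=\int_0^1k_1(r^{\alpha/2}u)\,dr. \tag{4.5}$$

Integrating against $\omega(da)$, we obtain $|G_{t,1}|\le CH_1$, with

$$H_1(x,y)=\Phi_1(1)\varphi(x)\varphi(y)+\varphi(y)\int_{\{|a|\ge1\}}\phi_a(x)k_1^*(|a|^{-\alpha})\,\omega(da)+\int_{\{|a|,|b|\ge1\}}\phi_a(x)\varphi(y-b)\,d\nu .$$

Exchanging the coordinates gives $|G_{t,2}|\le CH_2$, with $H_2$ defined analogously. By (4.4), we may take $H=C\int_0^1(H_1+H_2)*\rho_t\,dt$.

*Step 3: the majorant.* Fix $A$ and $B$, and put

$$U(z)=P(\xi+z\in A),\qquad V(z')=P(\eta+z'\in B),\qquad W(z,z')=R(U(z),V(z')).$$

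We claim that

$$\int_{A\times B}(H_1+H_2)(x-z,y-z')\,dx\,dy\le CW(z,z'). \tag{4.6}$$

Abbreviate $U=U(z)$ and $V=V(z')$. Concavity gives $U\Phi_1(1)\le\Phi_1(U)$, so the first term of $H_1$ contributes at most $V\Phi_1(U)$. By (5.3), applied to $A$ and to $\mathbb R$, the second contributes at most $CV(U\Phi_1(1)+\Phi_1(U))$. The third contributes

$$\int_{\{|a|,|b|\ge1\}}\big(U(z)+U(z+a)\big)V(z'+b)\,d\nu\le C\big(U\lambda(1,V)+\lambda(U,V)\big)\le C\lambda(U,V).$$

Here we used (5.2), again for $\mathbb R$ and for $A$, and Lemma 3.1(ii). The function $H_2$ is treated symmetrically, and (4.6) follows.

*Step 4: the large jumps.* We next show that, for all $z,z'$ and $t$,

$$\int_{\mathcal J}W(z+a,z'+b)\,\nu_t(da,db)\le C_0W(z,z'). \tag{4.7}$$

On $\{|b|<1\le|a|\}$ we have $V(z'+b)\le CV(z')$, by (4.1). This region therefore contributes at most

$$C\int_{\{|a|\ge1\}}R(U(z+a),V(z'))\,\omega(da)\le CW(z,z'),$$

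by Jensen's inequality in the first variable and (5.1). The region $\{|a|<1\le|b|\}$ is symmetric. On $\{|a|,|b|\ge1\}$ we have $\nu_t\le\nu$ and $R(u,v)\le3\min(u,v)$. By (5.2), this region contributes at most $C\lambda(U(z),V(z'))$. This proves (4.7).

Iterating (4.7) in the series defining $\rho_t$ gives

$$\int W\,d\rho_t\le\sum_{n\ge0}\frac{C_0^n}{n!}W(0,0)=e^{C_0}W(0,0).$$

Together with (4.6), this is (4.2). $\square$

**Proof of Theorem 2.1.** Let $\Delta$ be the total variation measure of the difference between the law of $(\xi,\eta)$ and the product of its marginals. Put $u=P(\xi\in A)$ and $v=P(\eta\in B)$. We claim that

$$\Delta(A\times B)\le CR(u,v). \tag{4.8}$$

Write $\lambda=\lambda(1,1)$. If $\lambda>1/2$, then $\Delta(A\times B)\le2\min(u,v)\le4\lambda(u,v)$. If $\lambda\le1/2$, note that $\int\max(|f|,|g|)^\alpha d\mu=2-\lambda$. The Cauchy–Schwarz inequality then gives

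$$[\xi,\eta]_2\le\sqrt{\lambda(2-\lambda)}\le\sqrt3/2. \tag{4.9}$$

So Proposition 4.1 applies with an absolute $\varepsilon$, and (4.8) holds in both cases.

Now write

$$|K|=\int_0^\infty1_{\{|K|>y\}}\,dy,\qquad Q_K=\int_0^\infty1_{(0,P(|K(\xi)|>y))}\,dy,$$

and similarly for $L$. The functional $\mathcal R$ is bilinear, so (4.8) and Lemma 3.1(iii) give

$$\int|K(x)L(y)|\,\Delta(dx,dy)\le C\mathcal R(Q_K,Q_L).$$

Both assertions follow. $\square$

**Proof of Theorem 2.3.** By (4.1), $K^\circ(\xi)$ and $L^\circ(\eta)$ are integrable. Also by (4.1), shifting either variable by at most $1$ changes $H$ by a bounded factor. Hence

$$\int|K(x)L(y)|H(x,y)\,dx\,dy\le C\int K^\circ(x)L^\circ(y)H(x,y)\,dx\,dy.$$

Apply (4.2) to the level sets of $K^\circ$ and $L^\circ$, as in the previous proof. $\square$

**Proof of Theorem 2.2.** By monotone convergence, we may assume that $Q_1$ and $Q_2$ are bounded, so that $\kappa_1$ and $\kappa_2$ are finite. Put $w_Q=\int w_u\,\kappa(du)$ and

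$$\mathcal S=\sup\{|\operatorname{Cov}(K(\xi),L(\eta))|:|K|\le w_{Q_1},\ |L|\le w_{Q_2}\}.$$

Take first $K=\frac12\int F_u\,\kappa_1(du)$ and $L=\frac12\int F_v\,\kappa_2(dv)$. Lemma 3.2 and (3.1) give $T(Q_1,Q_2)\le C\mathcal S$.

Take next $K=c\int K_u\,\kappa_1(du)$ and $L(y)=\|Q_2\|_1\sin y$. This choice is allowed because $w_{Q_2}\ge\|Q_2\|_1$. Lemma 3.3 gives

$$\|Q_2\|_1\int_0^1Q_1d_1\le C\mathcal S+C\iint v\lambda(u,1)\,\kappa_1(du)\kappa_2(dv)\le C\mathcal S+CT(Q_1,Q_2).$$

The term with $d_2$ is symmetric. Therefore

$$\mathcal R(Q_1,Q_2)\le C\mathcal S. \tag{4.10}$$

It remains to rearrange the test functions. If $|K|\le w_{Q_1}$, then for every event $\mathcal E$ of probability $z$,

$$E|K(\xi)|1_{\mathcal E}\le\int\min(2z,Cu)\,\kappa_1(du)\le C\int_0^zQ_1 .$$

Thus

$$\int_0^zQ_K\le C\int_0^zQ_1,\qquad 0<z\le1. \tag{4.11}$$

We use three standard facts from Bennett and Sharpley [2], Chapter 2.

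- The Hardy–Littlewood inequality: $E|K(\xi)G(\xi)|\le\int_0^1Q_KQ_G$.
- Hardy's lemma: an inequality such as (4.11), valid for all $z$, implies $\int_0^1Q_Kh\le C\int_0^1Q_1h$ for every non-increasing $h\ge0$.
- On a non-atomic probability space, given $G$ and $Q_1$, there is a function with quantile function $Q_1$ for which the Hardy–Littlewood inequality is an equality.

Apply these facts to $G(\xi)=E[L(\eta)\mid\xi]-EL(\eta)$. After choosing signs, we obtain $\widetilde K$ with $Q_{\widetilde K}=Q_1$ and

$$|\operatorname{Cov}(K(\xi),L(\eta))|\le C\int_0^1Q_1Q_G=C\operatorname{Cov}(\widetilde K(\xi),L(\eta)).$$

Now keep $\widetilde K$ fixed and replace $L$ in the same way. The theorem follows from (4.10). $\square$

**Proof of Corollary 2.1.** Let $Q(u)=u^{-\beta/\alpha}$ on $(0,1)$. If $|K(x)|\le(1+|x|)^\beta$, then $Q_K\le CQ$. Conversely, $\kappa(du)=(\beta/\alpha)u^{-1-\beta/\alpha}du+\delta_1(du)$, which gives $w_Q(x)\le C(1+|x|)^\beta$. Apply Theorem 2.1, and apply (4.10) to $\min(Q,n)$ with $n\to\infty$. This shows that the supremum is of order $\mathcal R(Q,Q)$. Theorem 2.3 gives the same upper bound for the larger class.

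It remains to check that $\mathcal R(Q,Q)\asymp D_\beta$. Let $I$ be the first term of $D_\beta$. Direct integration gives $T(Q,Q)=\alpha I/(\alpha-2\beta)$, and

$$\int_0^1Qd_1=\int_0^1u^{-(1+\beta)/\alpha}|\theta_1(u)|\,du .$$

This settles the case $\alpha-\beta=1$. In the other cases, use the two computations in the proof of Lemma 3.1(iv), with the exponent $(1+\beta)/\alpha$ in place of $1/\alpha$. If $\alpha-\beta<1$, the integral is $O(I)$. If $\alpha-\beta>1$, it equals $\alpha|\theta_1(1)|/(\alpha-\beta-1)+O(I)$. The same holds for $d_2$. $\square$

**Proof of Corollary 2.2.** By Theorems 2.1 and 2.2, $\Lambda_{p,q}$ is of the order of the supremum of $\mathcal R(Q_1,Q_2)$ over $\|Q_1\|_p,\|Q_2\|_q\le1$.

We have $\mathcal R(Q_1,1)\ge\int_0^1Q_1k_1$. Since $k_1$ is non-increasing, the supremum is at least $\|k_1\|_{p'}$. By symmetry, it is also at least $\|k_2\|_{q'}$. By Hölder's inequality, the last two terms of $\mathcal R$ are at most $\|k_1\|_{p'}+\|k_2\|_{q'}$. Only $T$ remains to be examined.

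Suppose $1/p+1/q<1$. On $\{0<|g|\le|f|\}$, put $\tau=|g/f|^\alpha$. The inner integral in $T$ equals

$$|f|^\alpha\tau\int_0^1Q_1(\tau y)Q_2(y)\,dy\le|f|^\alpha\int_0^1Q_2(y)\int_0^\tau Q_1(uy)\,du\,dy .$$

This set therefore contributes at most

$$\int_0^1Q_2(y)\int_0^1Q_1(uy)\ell_1(u)\,du\,dy\le\|\ell_1\|_{p'}\int_0^1Q_2(y)y^{-1/p}\,dy\le C\|k_1\|_{p'}.$$

The set $\{0<|f|<|g|\}$ is symmetric.

Suppose $1/p+1/q=1$. Hölder's inequality in $z$ gives $T\le\int_{\{fg\ne0\}}|f|^{\alpha/p}|g|^{\alpha/q}\,d\mu$. For the converse, take $Q_1(u)=\max(u,\delta)^{-1/p}$ and $Q_2(u)=\max(u,\delta)^{-1/q}$. Then $\|Q_1\|_p\|Q_2\|_q=1+\log(1/\delta)$. Where $fg\ne0$, the inner integral in $T$ is at least

$$|f|^{\alpha/p}|g|^{\alpha/q}\big(\log(1/\delta)-\alpha\big|\log|f/g|\big|\big)_+ .$$

Divide by $1+\log(1/\delta)$, let $\delta\to0$ and use Fatou's lemma.

Finally, suppose $1/p+1/q>1$, and take $Q_1=Q_2=1_{(0,u)}$. Then $T=u\lambda(1,1)$, while the product of the norms is $u^{1/p+1/q}$. Letting $u\to0$ gives $\Lambda_{p,q}=\infty$ unless $fg=0$ a.e. In that case $\xi$ and $\eta$ are independent. $\square$

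## 5. Auxiliary results

The two lemmas below were used in the proof of Proposition 4.1, whose notation we keep.

**Lemma 5.1.** *Under (A1), the symmetric infinitely divisible law with Lévy measure $\nu_t|_{\mathcal J^c}$ and no Gaussian part has a density $\psi_t$ satisfying (4.3), uniformly in $t\in[0,1]$.*

**Proof.** We have $|xf+yg|^\alpha\ge(|xf|^{\alpha/2}-|yg|^{\alpha/2})^2$. Integrating and using (A1),

$$\|xf+yg\|_\alpha^\alpha\ge|x|^\alpha+|y|^\alpha-2|xy|^{\alpha/2}[\xi,\eta]_2\ge\varepsilon(|x|^\alpha+|y|^\alpha).$$

The law in question has characteristic function $e^{-\Psi_t}$, where

$$\Psi_t(x,y)=\int_{\mathcal J^c}(1-\cos(xa+yb))\,d\nu_t\ge\varepsilon(|x|^\alpha+|y|^\alpha)-2\nu_t(\mathcal J).$$

Since $\int_{\mathcal J^c}(a^2+b^2)\,d\nu_t\le C$, the first derivatives of $\Psi_t$ are $O(|x|+|y|)$, and all higher derivatives are bounded, uniformly in $t$. So the functions $e^{-\Psi_t}$ form a bounded subset of the Schwartz space. The same is then true of their inverse Fourier transforms $\psi_t$. Since $\varphi(x)\ge c(1+|x|)^{-3}$, this implies (4.3). $\square$

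**Lemma 5.2.** *Let $U(z)=P(\xi+z\in A)$ and $V(z')=P(\eta+z'\in B)$, and let $k_1^*$ be as in (4.5). Then*

$$\int_{\{|a|\ge1\}}U(z+a)\,\omega(da)\le CU(z), \tag{5.1}$$

$$\int_{\{|a|,|b|\ge1\}}\min(U(z+a),V(z'+b))\,\nu(da,db)\le C\lambda(U(z),V(z')), \tag{5.2}$$

$$\int_{\{|a|\ge1\}}U(z+a)k_1^*(|a|^{-\alpha})\,\omega(da)\le C\Phi_1(U(z)). \tag{5.3}$$

**Proof.** On $\{|a|\ge1\}$ we have $\omega(da)\le C\varphi(a)\,da$. So the left-hand side of (5.1) is at most $C\int_A(\varphi*\varphi)(x-z)\,dx$, and (4.1) applies.

For (5.2), write $(a,b)=(rf(s),rg(s))$ and fix $s$. By scaling and (5.1), the integral in $r$ is at most $C|f(s)|^\alpha U(z)$. It is also at most $C|g(s)|^\alpha V(z')$. Integrate the smaller of the two bounds over $s$.

For (5.3), substitute $u=|a|^{-\alpha}$. The left-hand side becomes a constant multiple of $\int_0^1\bar U k_1^*$, where

$$\bar U(u)=\tfrac12\big(U(z+u^{-1/\alpha})+U(z-u^{-1/\alpha})\big)\in[0,1].$$

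By (5.1), $u_0:=\int_0^1\bar U\le CU(z)$. Since $k_1^*$ is non-increasing,

$$\int_0^1\bar Uk_1^*\le\int_0^{u_0}k_1^*=\int_0^1r^{-\alpha/2}\Phi_1(r^{\alpha/2}u_0)\,dr\le\frac{\Phi_1(u_0)}{1-\alpha/2}.$$

Concavity gives $\Phi_1(u_0)\le C\Phi_1(U(z))$. $\square$

## 6. Application to central limit theorems

Let $M$ be an S$\alpha$S random measure on $\mathbb R$ with Lebesgue control measure. For a kernel $a$ with $\|a\|_\alpha=1$, not necessarily causal, set

$$\xi_n=\int_{\mathbb R}a(n-x)\,M(dx),\qquad S_N=\sum_{n=1}^N\big(K(\xi_n)-EK(\xi_n)\big).$$

Write $T_n$ for the functional $T$ of the pair $(\xi_0,\xi_n)$, and put

$$\Sigma(Q)=\sum_{n\in\mathbb Z}T_n(Q,Q)=\int_0^1\int_0^\infty\Big(\sum_{n\in\mathbb Z}Q\Big(\frac z{|a(n-x)|^\alpha}\Big)\Big)^2dz\,dx .$$

The condition $\Sigma(Q)<\infty$ plays the role of the quantile condition of Doukhan, Massart and Rio [7] for strongly mixing sequences.

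**Theorem 6.1.** *Let $\alpha\in(0,2)$ and $EK(\xi_0)^2<\infty$. Suppose that $\Sigma(Q)<\infty$ for $Q=Q_K$ or for $Q=Q_{K^\circ}$. Then $\sigma^2=\sum_{n\in\mathbb Z}\operatorname{Cov}(K(\xi_0),K(\xi_n))$ converges absolutely, and*

$$N^{-1/2}S_N\xrightarrow{d}\mathcal N(0,\sigma^2).$$

*Conversely, let $Q\in L^2(0,1)$ be a quantile function with $\Sigma(Q)=\infty$. Then there is $K$ with $\int_0^uQ_K\le\int_0^uQ$ for all $u$, such that $N^{-1}\operatorname{Var}S_N\to\infty$.*

**Proof.** We may assume $\|Q\|_1>0$. Let $\widetilde Q(u)=Q(u)+\|Q\|_1\min(1,u^{-1/\alpha})$ for $u\in(0,\infty]$, and define $T(\widetilde Q,\widetilde Q)$ by the same formula as before. Move the absolute value inside the integrals defining $\theta_1$ and $\theta_2$. The substitutions $z=u|f|^\alpha$ and $z=u|g|^\alpha$ then show that

$$\mathcal R(Q,Q)\le T(\widetilde Q,\widetilde Q). \tag{6.1}$$

The right-hand side is increasing in $|f|$ and $|g|$.

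Let $N_x(z)=\#\{n:|a(n-x)|^\alpha>z\}$. Then

$$\sum_n\min\big(1,|a(n-x)|z^{-1/\alpha}\big)=\int_0^1N_x(y^\alpha z)\,dy .$$

By Minkowski's inequality, the norm of this function in $L^2(dz)$ is at most $(1-\alpha/2)^{-1}\|N_x\|_{L^2}$. Moreover, $\int_0^1\|N_x\|_{L^2}^2\,dx=\Sigma(1)$. By (3.1) and Lemma 3.1(ii), $\|Q\|_1^2\Sigma(1)\le\Sigma(Q)$. Hence the numbers $t_n=T_n(\widetilde Q,\widetilde Q)$ satisfy $\sum_nt_n\le C\Sigma(Q)<\infty$. In addition, $T_n(1,1)\to0$ as $|n|\to\infty$.

Define $\xi_n^{(m)}$ with the kernel $a_m=a1_{[-m,m]}/\|a1_{[-m,m]}\|_\alpha$. For large $m$, we have $|a_m|^\alpha\le2|a|^\alpha$. Consider the four pairs formed by one of $\xi_0,\xi_0^{(m)}$ and one of $\xi_n,\xi_n^{(m)}$. Each has $\lambda(1,1)\le2T_n(1,1)$. By (4.9), they satisfy (A1) with an absolute $\varepsilon$ for $|n|\ge n_0$, where $n_0$ does not depend on $m$. By (6.1) and Theorem 2.1 or 2.3, the four covariances of the $K$-values are at most $Ct_n$ in absolute value for $|n|\ge n_0$. In particular, the series defining $\sigma^2$ converges absolutely.

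The variables $\xi_0^{(m)}$ have the same law as $\xi_0$ and converge to it in probability. Approximating $K$ in $L^2(\varphi)$ by bounded continuous functions, we see that $K(\xi_0^{(m)})\to K(\xi_0)$ in $L^2$. Let $S_N^{(m)}$ and $\sigma_m^2$ correspond to $a_m$. Dominated convergence in the covariance series gives

$$\sigma_m^2\to\sigma^2,\qquad \sup_NN^{-1}\operatorname{Var}(S_N-S_N^{(m)})\to0 .$$

The sequence $K(\xi_n^{(m)})$ is stationary, $2m$-dependent and square integrable. So $N^{-1/2}S_N^{(m)}\xrightarrow{d}\mathcal N(0,\sigma_m^2)$, by Diananda [6]. Theorem 4.2 of Billingsley [3] completes the proof of the first assertion.

For the converse, take $K=c\int F_u\,\kappa(du)$ with $c$ small. The argument for (4.11) gives $\int_0^uQ_K\le\int_0^uQ$ for all $u$. Hardy's lemma then gives $EK(\xi_0)^2\le\|Q\|_2^2$. By Lemma 3.2 and (3.1),

$$\operatorname{Cov}(K(\xi_0),K(\xi_n))\ge cT_n(Q,Q)\ge0 .$$

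Hence $N^{-1}\operatorname{Var}S_N\to\infty$. $\square$

**Remark 6.1.** Apply the Cauchy–Schwarz inequality to $T_n$, and Minkowski's inequality to the identity $\sum_nQ(z/|a(n-x)|^\alpha)=\int N_x(z/u)\,\kappa(du)$. This gives

$$\Sigma(Q)\le\|Q\|_2^2\sum_n[\xi_0,\xi_n]_2,\qquad \Sigma(Q)\le\Big(\frac12\int_0^1\frac{Q(u)}{\sqrt u}\,du\Big)^2\Sigma(1).$$

The central limit theorem in [12] extends those of Hsing [9] and Pipiras and Taqqu [11]. It assumes $\alpha>1$, causality, $\sum_n[\xi_0,\xi_n]_1<\infty$, and a further condition that implies $\sum_n[\xi_0,\xi_n]_2<\infty$. By the first inequality, only the last of these is needed. By the second, for the square integrable functions considered in [12] it is enough that

$$\Sigma(1)=\sum_{n\in\mathbb Z}\int_{\mathbb R}\min\big(|a(x)|^\alpha,|a(x+n)|^\alpha\big)\,dx<\infty. \tag{6.2}$$

This condition is strictly weaker. For $1<r\le2$, a kernel proportional to $x^{-2/\alpha}(\log x)^{-r/\alpha}1_{\{x\ge2\}}$ satisfies (6.2), although $\sum_n[\xi_0,\xi_n]_2=\infty$.

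The threshold $2/\alpha$ for the decay exponent was obtained by Basse-O'Connor, Heinrich and Podolskij [1] for kernels of power type. The continuous-time analogue of $\Sigma(1)=\infty$ appears in Makogin, Oesting, Rapp and Spodarev [10] as a sufficient condition for long range dependence.

## References

[1] Basse-O'Connor, A., Heinrich, C. and Podolskij, M. (2019). On limit theory for functionals of stationary increments Lévy driven moving averages. *Electron. J. Probab.* **24**. arXiv:1806.10352.

[2] Bennett, C. and Sharpley, R. (1988). *Interpolation of Operators.* Boston: Academic Press.

[3] Billingsley, P. (1968). *Convergence of Probability Measures.* New York: Wiley.

[4] Blumenthal, R.M. and Getoor, R.K. (1960). Some theorems on stable processes. *Trans. Amer. Math. Soc.* **95** 263–273.

[5] Chang, Y. and Chen, Q. (2024). On the maximal correlation of some stochastic processes. arXiv:2411.17109.

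[6] Diananda, P.H. (1955). The central limit theorem for $m$-dependent variables. *Proc. Cambridge Philos. Soc.* **51** 92–95.

[7] Doukhan, P., Massart, P. and Rio, E. (1994). The functional central limit theorem for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **30** 63–82.

[8] Houdré, C., Pérez-Abreu, V. and Surgailis, D. (1998). Interpolation, correlation identities, and inequalities for infinitely divisible variables. *J. Fourier Anal. Appl.* **4** 651–668.

[9] Hsing, T. (1999). On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages. *Ann. Probab.* **27** 1579–1599.

[10] Makogin, V., Oesting, M., Rapp, A. and Spodarev, E. (2021). Long range dependence for stable random processes. *J. Time Ser. Anal.* **42** 161–175.

[11] Pipiras, V. and Taqqu, M.S. (2003). Central limit theorems for partial sums of bounded functionals of infinite-variance moving averages. *Bernoulli* **9** 833–855.

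[12] Pipiras, V., Taqqu, M.S. and Abry, P. (2007). Bounds for the covariance of functions of infinite variance stable random variables with applications to central limit theorems and wavelet-based estimation. *Bernoulli* **13** 1091–1123.

[13] Rio, E. (1993). Covariance inequalities for strongly mixing processes. *Ann. Inst. H. Poincaré Probab. Statist.* **29** 587–597.

[14] Samorodnitsky, G. and Taqqu, M.S. (1994). *Stable Non-Gaussian Random Processes.* New York: Chapman and Hall.

[15] Watanabe, T. (2007). Asymptotic estimates of multi-dimensional stable densities and their applications. *Trans. Amer. Math. Soc.* **359** 2851–2879.
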